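\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rtn}{\mathbb{R}^{2n}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\bs}{BS^m_{\rho,\delta}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\fr}[2]{{\textstyle\frac{#1}{#2}}}

\begin{document}

\title[Bilinear H\"ormander classes]
{A short proof of the Lebesgue space estimates for the bilinear H\"ormander classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of B\'enyi, Bernicot, Maldonado, Naibo
and Torres on the boundedness of bilinear pseudodifferential operators of
sufficiently negative order on products of Lebesgue spaces. It rests on one
pointwise bound for a Fourier transform and on the inequalities of H\"older,
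Young and Hausdorff--Young. All exponents and all subcritical orders are treated
at once. The end-point estimate in $BMO$ follows from the same lemma, and an
explicit example shows that the range of orders cannot be enlarged beyond the
critical one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article is concerned with the boundedness from $L^{p_1}\times L^{p_2}$ into
$L^p$ of operators with symbols in the bilinear H\"ormander classes $\bs$, whose
definition is recalled in the next section. When $\rho<1$ the order $m$ has to be
negative, as was first seen for $\rho=0$ by B\'enyi--Torres \cite{BT}. Sufficient
conditions on $m$ were found by Michalowski--Rule--Staubach \cite{MRS}.
B\'enyi--Bernicot--Maldonado--Naibo--Torres \cite{BBMNT} improved them and
reached all exponents $1\le p_1,p_2\le\infty$. Their result, Theorem~\ref{known}
below, is the one for which we give a new proof.

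Much has been learned since. Miyachi--Tomita identified the critical order and
proved boundedness at that order, with Hardy spaces and $BMO$ at the end-points,
first for $\rho=0$ in \cite{MT13} and then for $0<\rho<1$ in \cite{MT20,MT19}.
Kato--Miyachi--Tomita \cite{KMT1,KMT2} developed the case $\rho=0$ further by
means of amalgam spaces. Recent work covers $\delta>\rho$ (Wang \cite{Wang}) and
sparse bounds (Cao--Du--Yabuta \cite{CDY}). The statements in this article are
therefore known, or follow from known ones, except possibly for the number of
derivatives required. What we offer is a more direct argument. We do not treat
Lebesgue space estimates at the critical order.

The idea is as follows. After a dilation, a dyadic piece of the symbol has bounded
derivatives and frequencies of size at most $R$. We write each input as a fixed
polynomial times an integrable function, move the polynomials onto the symbol,
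and cut off the output to a unit ball. The Fourier transform of the output is then
dominated by a convolution of three positive functions. No cancellation is needed
after that, and H\"older's inequality on a ball of radius $R$ gives the sharp
power of $R$.

Section~\ref{sec:results} contains the definitions, the statements and a
comparison with earlier proofs. The main theorem is proved in
Section~\ref{sec:main}. Sections~\ref{sec:bmo} and~\ref{sec:sharp} contain two
complements on which that proof does not depend. Theorem~\ref{known} is quoted
for comparison only, and numbered results are proved here.

We write $L^p=L^p(\rn)$, $\s$ for the Schwartz class, $q'$ for the exponent
conjugate to $q$, and
$\widehat f(\xi)=(2\pi)^{-n}\int e^{-ix\cdot\xi}f(x)\,dx$. Constants implicit in
$\lesssim$ and $\simeq$ may depend on $n,m,\rho,\delta$, the exponents and fixed
auxiliary functions. Besides H\"older's inequality, the main proof uses two
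classical facts. Young's inequality is
$\norm{k*h}{L^q}\le\norm{k}{L^1}\norm{h}{L^q}$ for $1\le q\le\infty$. The
Hausdorff--Young inequality is $\norm{\widehat h}{L^{q'}}\lesssim\norm{h}{L^q}$
for $1\le q\le2$, and it holds also for the inverse transform.

\section{Main Results}\label{sec:results}

Let $m\in\mathbb R$ and $0\le\rho,\delta\le1$. A smooth function
$\sigma(x,\xi,\eta)$ on $\mathbb R^{3n}$ is in $\bs$ when all the quantities
\[
\norm{\sigma}{K,N}:=\max_{\substack{|\alpha|\le K\\ |\beta|,|\gamma|\le N}}\
\sup_{x,\xi,\eta}\
\frac{|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|}
{(1+|\xi|+|\eta|)^{m+\delta|\alpha|-\rho(|\beta|+|\gamma|)}}
\]
are finite. The corresponding operator is
\begin{equation}\label{def}
T_\sigma(f,g)(x):=\int_{\rtn}\sigma(x,\xi,\eta)\,\widehat f(\xi)\,\widehat g(\eta)\,
e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta,\qquad f,g\in\s.
\end{equation}
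Throughout, $1\le p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$.

\begin{thm}[{\cite[Theorem 2]{BBMNT}}]\label{known}
Suppose that $0\le\delta\le\rho\le1$, $\delta<1$, and $\sigma\in\bs$ with
\[
m<n(\rho-1)\Big(\max\{\fr12,\fr1{p_1},\fr1{p_2},1-\fr1p\}+\max\{\fr1p-1,0\}\Big).
\]
Then $T_\sigma$ has a bounded extension from $L^{p_1}\times L^{p_2}$ into $L^p$
if $p\ge1$, or if $p<1$, $\rho>0$ and $p_1,p_2>1$. It has one into $L^{p,\infty}$
if $p<1$, $\rho>0$ and $\min\{p_1,p_2\}=1$. In each case the norm is
$\lesssim\norm{\sigma}{K,N}$ for some $K$ and $N$.
\end{thm}

We prove it in the following stronger form. Set
\[
\mu:=\max\{\fr12,\ \fr1{p_1},\ \fr1{p_2},\ 1-\fr1p,\ \fr1p-\fr12\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $0\le\delta\le\rho\le1$, $m<n(\rho-1)\mu$ and $\sigma\in\bs$. Then
$T_\sigma$ extends to a bilinear operator on $L^{p_1}\times L^{p_2}$ satisfying
\begin{equation}\label{main}
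\norm{T_\sigma(f,g)}{L^p}\lesssim
\norm{\sigma}{n+1,2n}\,\norm{f}{L^{p_1}}\norm{g}{L^{p_2}}.
\end{equation}
\end{theorem}

Each entry in the definition of $\mu$ is at most the expression in large
parentheses in Theorem~\ref{known}. For the last entry, write
$\frac1p-\frac12=\frac12+(\frac1p-1)$. Hence Theorem~\ref{thm:main} contains all
cases of Theorem~\ref{known}. It also gives strong type in place of weak type,
and does not require $\rho>0$ or $\delta<1$.

The lemma behind Theorem~\ref{thm:main} also yields the $BMO$ end-point.

\begin{theorem}\label{thm:bmo}
If $0\le\delta\le\rho<1$ and $\sigma\in BS^{n(\rho-1)}_{\rho,\delta}$, then
\[
\norm{T_\sigma(f,g)}{BMO}\lesssim
\norm{\sigma}{n+2,2n}\,\norm{f}{L^\infty}\norm{g}{L^\infty},\qquad f,g\in\s.
\]
\end{theorem}

This is \cite[Theorem 4]{BBMNT} when $\delta=0$ and $\rho<\frac12$. It was
extended by Naibo \cite{Na}, and the full range is due to Miyachi--Tomita
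\cite{MT20}. Our last statement shows that $n(\rho-1)\mu$ is the critical order,
a fact also due to Miyachi--Tomita \cite{MT13,MT20}.

\begin{theorem}\label{thm:sharp}
If $0\le\rho<1$ and $m>n(\rho-1)\mu$, then some $x$-independent symbol in
$BS^m_{\rho,0}$ defines an operator that is unbounded from
$L^{p_1}\times L^{p_2}$ into $L^p$.
\end{theorem}

Since $\mu\ge\frac12$, the choice $m=0$ is allowed, and it gives
\cite[Theorem 1]{BBMNT}.

\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{known} in \cite{BBMNT} combines the estimates of
\cite{MRS} with the symbolic calculus for transposes, complex interpolation of
symbol classes, kernel estimates, bilinear Calder\'on--Zygmund theory and real
interpolation.

A shorter route is to reduce to $\rho=0$ by a dyadic decomposition and a dilation,
as Miyachi--Tomita do in the appendix of \cite{MT20}. We use the same reduction.
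The difficulty then lies in the case $\rho=0$, for which the closest work is
\cite{KMT2}. There a boundedness criterion is first proved in Wiener amalgam
spaces, which are built on a decomposition of frequency space into unit cubes.
It is then transferred to Lebesgue and local Hardy spaces by embedding theorems.
Those results are finer than ours, and after the reduction they imply
Theorem~\ref{thm:main} with a larger seminorm of the symbol.

Lemma~\ref{local} below replaces this machinery. The dyadic decomposition is the
only one we make: there is no decomposition into unit cubes, in space or in
frequency, and no series expansion of the symbol. We use no transposes, auxiliary
function spaces or interpolation of bilinear operators, and $p<1$ needs no
separate argument.

The ingredients have precedents. The exponents in \eqref{exponents}, and the
principle of estimating locally before applying H\"older's inequality in the
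position variable, come from \cite{KMT1,KMT2}. Producing polynomial weights by
integration by parts is classical; see Hwang \cite{Hw}, and the proof of
\cite[Theorem 3]{BBMNT}, where this is combined with the Cauchy--Schwarz
inequality in frequency. The Hausdorff--Young inequality is used with such weights
in \cite{Wang}. Inequality \eqref{key} is a bound for a short-time Fourier
transform, of the kind familiar from Gr\"ochenig \cite{Gr} and
B\'enyi--Gr\"ochenig--Heil--Okoudjou \cite{BGHO}. Our contribution is to obtain
\eqref{key} in a single step, by using the reciprocal of a polynomial as the
window for the inputs, and to read the whole theorem from it.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A local estimate}

Let $\tau$ be a smooth symbol that vanishes unless $|\xi|,|\eta|\le R$. Then
\eqref{def} makes sense for all $f,g\in L^1+L^\infty$, as the action of the
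distribution $\widehat f\otimes\widehat g$ on the test function
$(\xi,\eta)\mapsto\tau(x,\xi,\eta)e^{ix\cdot(\xi+\eta)}$. The result is a smooth
function of $x$. Put
\[
w(y):=(1+|y|^2)^{-n}.
\]

\begin{lemma}\label{local}
Let $\tau$ be as above, with
$|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\tau|\le A$ for
$|\alpha|\le n+1$ and $|\beta|,|\gamma|\le2n$. If
$1\le r_1,r_2\le2\le r\le\infty$, then for all $a\in\rn$ and
$f,g\in L^1+L^\infty$,
\[
\norm{T_\tau(f,g)}{L^r(B(a,1))}\lesssim
A\,R^{\,n(\frac1{r_1}+\frac1{r_2}-\frac1r)}\,
\norm{w(\cdot-a)f}{L^{r_1}}\norm{w(\cdot-a)g}{L^{r_2}}.
\]
\end{lemma}

\begin{proof}
The hypotheses are invariant under translation in $x$, so we take $a=0$. Fix
$\chi\in C_c^\infty(\rn)$ equal to $1$ on $B(0,1)$ and set
$h:=\chi\,T_\tau(f,g)$. The functions $u:=wf$ and $v:=wg$ are integrable, and
$\widehat f=(1-\Delta)^n\widehat u$, $\widehat g=(1-\Delta)^n\widehat v$ as
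distributions. Therefore
\[
h(x)=\int_{\rtn}b(x,\xi,\eta)\,\widehat u(\xi)\,\widehat v(\eta)\,
e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
\]
where
\[
b(x,\xi,\eta):=\chi(x)\,e^{-ix\cdot(\xi+\eta)}(1-\Delta_\xi)^n(1-\Delta_\eta)^n
\big[e^{ix\cdot(\xi+\eta)}\tau(x,\xi,\eta)\big].
\]
By the Leibniz rule, $b$ is a fixed linear combination of terms
$\chi(x)\,x^\nu\,\partial_\xi^\beta\partial_\eta^\gamma\tau$ with
$|\beta|,|\gamma|\le2n$. Thus $b$ vanishes unless $x\in\operatorname{supp}\chi$
and $|\xi|,|\eta|\le R$, and $|\partial_x^\alpha b|\lesssim A$ for
$|\alpha|\le n+1$. Its Fourier transform in $x$ consequently satisfies
\[
|\widehat b(\theta,\xi,\eta)|\lesssim A\,k(\theta),\qquad
k(\theta):=(1+|\theta|)^{-n-1}.
\]
Let $U:=|\widehat u|\,\mathbf 1_{\{|\xi|\le R\}}$ and
$V:=|\widehat v|\,\mathbf 1_{\{|\eta|\le R\}}$. Fubini's theorem gives
\begin{equation}\label{key}
|\widehat h(\zeta)|=\Big|\int_{\rtn}\widehat b(\zeta-\xi-\eta,\xi,\eta)\,
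\widehat u(\xi)\,\widehat v(\eta)\,d\xi\,d\eta\Big|
\lesssim A\,(k*U*V)(\zeta).
\end{equation}
Since $r\ge2$ and $k\in L^1$, the Hausdorff--Young and Young inequalities yield
\[
\norm{h}{L^r}\lesssim\norm{\widehat h}{L^{r'}}\lesssim
A\,\norm{U}{L^{r'}}\norm{V}{L^1}.
\]
Finally, $r'\le2\le r_1'$. H\"older's inequality on the ball of radius $R$,
followed by Hausdorff--Young, gives
\begin{gather*}
\norm{U}{L^{r'}}\lesssim R^{\,n(\frac1{r_1}-\frac1r)}\norm{\widehat u}{L^{r_1'}}
\lesssim R^{\,n(\frac1{r_1}-\frac1r)}\norm{u}{L^{r_1}},\\
\norm{V}{L^1}\lesssim R^{\frac n{r_2}}\norm{\widehat v}{L^{r_2'}}
\lesssim R^{\frac n{r_2}}\norm{v}{L^{r_2}}.\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:dyadic}

Choose
\begin{equation}\label{exponents}
r_1:=\min\{p_1,2\},\qquad r_2:=\min\{p_2,2\},\qquad r:=\max\{p,2\}.
\end{equation}
Then $\frac1{r_1}+\frac1{r_2}-\frac1r=\mu$. Indeed, both sides equal $1-\frac1p$
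if $p\ge2$, and both equal
$\max\{\frac1{p_1},\frac12\}+\max\{\frac1{p_2},\frac12\}-\frac12$ if $p\le2$.

We first integrate Lemma~\ref{local} in $a$. Let $f\in L^{p_1}$, $g\in L^{p_2}$,
and write
\[
F(a):=\norm{w(\cdot-a)f}{L^{r_1}},\qquad G(a):=\norm{w(\cdot-a)g}{L^{r_2}}.
\]
As $F^{r_1}=w^{r_1}*|f|^{r_1}$ and $p_1/r_1\ge1$, Young's inequality gives
$\norm{F}{L^{p_1}}\lesssim\norm{f}{L^{p_1}}$. Likewise
$\norm{G}{L^{p_2}}\lesssim\norm{g}{L^{p_2}}$. Since $p\le r$, the lemma bounds
$\norm{T_\tau(f,g)}{L^p(B(a,1))}$ by a constant times $AR^{n\mu}F(a)G(a)$. Take
the $L^p$ quasi-norm in $a$, using Fubini's theorem on the left (a supremum if
$p=\infty$) and H\"older's inequality on the right. This gives
\begin{equation}\label{global}
\norm{T_\tau(f,g)}{L^p}\lesssim AR^{n\mu}\norm{FG}{L^p}
\lesssim AR^{n\mu}\norm{f}{L^{p_1}}\norm{g}{L^{p_2}}.
\end{equation}

Next we decompose $\sigma$. Let $\psi_0\in C_c^\infty(\rtn)$ equal $1$ on the
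unit ball and vanish outside the ball of radius $2$. Put
$\psi_j:=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$, and
$\sigma_j(x,\xi,\eta):=\sigma(x,\xi,\eta)\psi_j(\xi,\eta)$ for $j\ge0$. On the
support of $\psi_j$ we have $1+|\xi|+|\eta|\simeq2^j$. Because
$\delta\le\rho\le1$, the Leibniz rule gives
\[
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma_j|\lesssim
2^{jm}\,2^{j\rho(|\alpha|-|\beta|-|\gamma|)}\norm{\sigma}{n+1,2n},
\qquad|\alpha|\le n+1,\quad|\beta|,|\gamma|\le2n.
\]
Hence $\tau_j(x,\xi,\eta):=\sigma_j(2^{-j\rho}x,2^{j\rho}\xi,2^{j\rho}\eta)$
satisfies the hypotheses of Lemma~\ref{local} with
\begin{equation}\label{AR}
A\simeq2^{jm}\norm{\sigma}{n+1,2n},\qquad R=2^{1+j(1-\rho)}.
\end{equation}
A change of variables shows that
\begin{equation}\label{dilation}
T_{\sigma_j}(f,g)(2^{-j\rho}x)
=T_{\tau_j}\big(f(2^{-j\rho}\cdot),g(2^{-j\rho}\cdot)\big)(x).
\end{equation}
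Since $\frac1p=\frac1{p_1}+\frac1{p_2}$, the operators $T_{\sigma_j}$ and
$T_{\tau_j}$ have the same norm. So \eqref{global} gives, for any real $m$,
\begin{equation}\label{piece}
\norm{T_{\sigma_j}(f,g)}{L^p}\lesssim2^{j(m+n(1-\rho)\mu)}
\norm{\sigma}{n+1,2n}\norm{f}{L^{p_1}}\norm{g}{L^{p_2}}.
\end{equation}

When $m<n(\rho-1)\mu$ these bounds decay geometrically. As
$\norm{\cdot}{L^p}^{\min\{p,1\}}$ is subadditive, the series
$\sum_jT_{\sigma_j}(f,g)$ converges in $L^p$ and absolutely almost everywhere,
and its sum satisfies \eqref{main}. For $f,g\in\s$ the sum equals \eqref{def} by
dominated convergence. It is therefore the required extension, including when
$p_1$ or $p_2$ is infinite. \qed

\section{Proof of Theorem \ref{thm:bmo}}\label{sec:bmo}

As in Fefferman's linear theorem \cite{Fe}, low frequencies are controlled by a
gradient bound and high frequencies by an $L^2$ bound. Let $m=n(\rho-1)$ and
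normalize $\norm{\sigma}{n+2,2n}=\norm{f}{L^\infty}=\norm{g}{L^\infty}=1$. Put
$h_j:=T_{\sigma_j}(f,g)$. Since $f,g\in\s$, the series $\sum_jh_j$ converges
uniformly to $T_\sigma(f,g)$.

The derivative $\partial_{x_l}h_j$ corresponds to the $j$th piece of the symbol
$i(\xi_l+\eta_l)\sigma+\partial_{x_l}\sigma$. This symbol lies in
$BS^{m+1}_{\rho,\delta}$, with $\norm{\cdot}{n+1,2n}\lesssim1$ in that class.
Thus \eqref{piece} with $p_1=p_2=\infty$, for which $\mu=1$, gives
\[
\norm{\nabla h_j}{L^\infty}\lesssim2^j.
\]
On the other hand, Lemma~\ref{local} with $r_1=r_2=r=2$, together with \eqref{AR}
and \eqref{dilation}, shows that for every ball $B'$ of radius $2^{-j\rho}$,
\[
\int_{B'}|h_j|^2\lesssim2^{-j\rho n}\,2^{2jm}\,2^{j(1-\rho)n}=2^{-jn}.
\]
A ball $B$ of radius $d$ is covered by $\lesssim1+(2^{j\rho}d)^n$ such balls, so
\[
\frac1{|B|}\int_B|h_j|\le\Big(\frac1{|B|}\int_B|h_j|^2\Big)^{1/2}
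\lesssim(2^jd)^{-n/2}+2^{-j(1-\rho)n/2}.
\]
Use the gradient bound when $2^jd\le1$ and the last bound otherwise. Since
$\rho<1$, the mean oscillation of $T_\sigma(f,g)$ over $B$ is at most a constant
times
\[
\sum_{2^jd\le1}2^jd+\sum_{2^jd>1}(2^jd)^{-n/2}+\sum_{j\ge0}2^{-j(1-\rho)n/2}
\lesssim1.\qed
\]

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Oscillating multipliers are the classical source of such examples; see
\cite{Fe,MT13}. Quadratic phases allow an explicit computation. Let $S_t$ be the
Fourier multiplier with symbol $e^{-it|\xi|^2}$. For $h\in\s$ and $t>0$, the
formula for the Schr\"odinger kernel gives
\[
|S_th(x)|=c_n\,t^{-n/2}\,\big|\widehat{h_t}(x/2t)\big|,\qquad
h_t(y):=e^{i|y|^2/4t}h(y).
\]
Since $h_t\to h$ in $\s$ as $t\to\infty$, for fixed $h\ne0$ and $0<q\le\infty$ we
have
\begin{equation}\label{disp}
\norm{S_th}{L^q}\simeq t^{\,n(\frac1q-\frac12)}\qquad\text{for large }t.
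\end{equation}

Let $\epsilon_0=1$ if $p<2$ and $\epsilon_0=0$ otherwise. For $i=1,2$, let
$\epsilon_i=1$ if $p_i>2$ and $\epsilon_i=0$ otherwise. Set
\[
Q(\xi,\eta):=\epsilon_1|\xi|^2+\epsilon_2|\eta|^2-\epsilon_0|\xi+\eta|^2.
\]
Fix $0\ne h\in\s$ with $\widehat h$ supported in $\{1\le|\xi|\le2\}$, and a
smooth $\phi$ equal to $1$ on that annulus and supported in
$\{\frac12<|\xi|<4\}$. Define
\[
\sigma(\xi,\eta):=\sum_{\lambda=8,\,8^2,\,8^3,\dots}\lambda^m\,
\phi(\xi/\lambda)\,\phi(\eta/\lambda)\,
e^{\,i\lambda^{1-\rho}Q(\xi/\lambda,\,\eta/\lambda)}.
\]
The terms have disjoint supports, on which $1+|\xi|+|\eta|\simeq\lambda$, and
each derivative contributes a factor $O(\lambda^{-\rho})$. Hence
$\sigma\in BS^m_{\rho,0}$.

For $\lambda$ as in the sum, let $t=\lambda^{1-\rho}$, $f=S_{\epsilon_1t}h$ and
$g=S_{\epsilon_2t}h$. Then
\[
e^{itQ(\xi,\eta)}\widehat f(\xi)\widehat g(\eta)
=e^{-i\epsilon_0t|\xi+\eta|^2}\,\widehat h(\xi)\widehat h(\eta),
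\]
and therefore
\[
T_\sigma\big(f(\lambda\cdot),g(\lambda\cdot)\big)(x)
=\lambda^m\,S_{\epsilon_0t}(h^2)(\lambda x).
\]
By \eqref{disp} and \eqref{exponents}, for large $\lambda$,
\[
\norm{f}{L^{p_1}}\simeq t^{\,n(\frac1{p_1}-\frac1{r_1})},\quad
\norm{g}{L^{p_2}}\simeq t^{\,n(\frac1{p_2}-\frac1{r_2})},\quad
\norm{S_{\epsilon_0t}(h^2)}{L^p}\simeq t^{\,n(\frac1p-\frac1r)}.
\]
The dilation factors cancel, so the norm of $T_\sigma$ is
$\gtrsim\lambda^mt^{n\mu}=\lambda^{m+n(1-\rho)\mu}$. This tends to infinity with
$\lambda$. \qed

\end{document}
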